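\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pf}{\noindent {\bf PROOF.} \quad}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Riesz products and unidimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=17pt
\maketitle

\noindent{\bf Abstract}: We show that a classical Riesz product need not be unidimensional. Explicit examples are computed whose local dimension is a non-constant continuous function on the circle. We also bound the local dimension of an arbitrary Riesz product with $\lambda_{k+1}\geq q\lambda_k$. The largest gap between upper and lower dimension is asymptotic to $2/(q^3\log q)$, and for even $q$ the least dimension is that of $\prod(1+\cos q^kx)$.

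\section{Introduction}

Let $\T=\R/2\pi\Z$, with Lebesgue measure $\dd x$ of total mass one. Given positive integers $\lambda_k$ with $\lambda_{k+1}\geq 3\lambda_k$, amplitudes $0\leq a_k\leq 1$ and real phases $\varphi_k$, write
\[
P_k(x)=1+a_k\cos(\lambda_kx+\varphi_k),\qquad \Pi_n=P_1\cdots P_n .
\]
The Riesz product $\mu=\prod_{k\geq1}P_k$ is the weak limit of the probability measures $\Pi_n\dd x$ (see \cite{R} and \cite[Chapter V]{Z}). For an integer $q\geq3$, we call it $q$-lacunary if $\lambda_{k+1}\geq q\lambda_k$ for all $k$.

We are concerned with the following notion, studied by Fan \cite{F2}.

\begin{defn} The lower and upper dimensions of a probability measure $\mu$ on $\T$ are
\[
\dim_*\mu:=\inf\{\dim E:\mu(E)>0\},\qquad \dim^*\mu:=\inf\{\dim E:\mu(E)=1\},
\]
where $E$ runs over Borel sets and $\dim$ is Hausdorff dimension. The measure is unidimensional if $\dim_*\mu=\dim^*\mu$.
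\end{defn}

These two numbers are the $\mu$-essential infimum and supremum of the (lower) local dimension
\[
\alpha_\mu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r},\qquad B(x,r)=[x-r,x+r],
\]
see \cite{F2} or \cite[Section 10.1]{Fa}. Thus $\mu$ is unidimensional exactly when $\alpha_\mu$ is constant $\mu$-almost everywhere.

Peyri\`ere \cite{Pe} related the dimension of a Riesz product to the growth of $\log\Pi_n$, and obtained an integral formula for it when $\lambda_k=q^k$ and the coefficients are constant. Unidimensionality is known when each $\lambda_k$ divides the next, and almost surely when the phases are random; we refer to Fan \cite{F1,F2} and to the survey \cite{K}. Numerical lower bounds for $\lambda_k=q^k$ were given by Ayoush, Stolyarov and Wojciechowski \cite{ASW}. For general $q$-lacunary frequencies, the energy method (see Hare and Roginskaya \cite{HR}) gives $\dim_*\mu\geq1-\log(3/2)/\log q$.

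As far as we know, it has remained open whether every Riesz product is unidimensional. The closest result is due to Parreau \cite{Pa}, who showed that a Riesz product may fail to be ergodic under translations. This removes the usual reason for $\alpha_\mu$ to be constant, but does not decide whether it is.

Here we answer the question in the negative, and we determine how large the failure can be. Section \ref{sec:local} contains the facts about Riesz products that we need. In Section \ref{sec:ex} we compute the local dimension when $\lambda_{k+1}=q\lambda_k+1$. For instance, for
\[
\mu=(1+\cos x)(1+\cos 11x)(1+\cos 111x)\cdots
\]
we find
\begin{eqnarray*}
\alpha_\mu(x)&=&1-\frac{1}{\log 10}\left(1-\log2+\frac{\cos x}{990}+\cdots\right)\qquad \mu\mbox{-a.e.},\\
\dim_*\mu&=&0.8662\dots,\\
\dim^*\mu&=&0.8671\dots,
\end{eqnarray*}
and no value is taken by $\alpha_\mu$ on a set of positive measure. In Section \ref{sec:bound} we prove a two-sided bound for $\alpha_\mu$ that requires no arithmetic assumption on the frequencies. In Section \ref{sec:further} we compare this bound with the examples. With $\mu$ running over all $q$-lacunary Riesz products, the outcome is
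\begin{eqnarray*}
\min_\mu\,\dim_*\mu&=&\dim_*\prod_{k\geq0}(1+\cos q^kx),\qquad q\mbox{ even},\\
\sup_\mu\,(\dim^*\mu-\dim_*\mu)&=&\frac{1}{\log q}\left(\frac{2}{q^3-q}+O(q^{-6})\right).
\end{eqnarray*}

\section{Local dimension of Riesz products}\label{sec:local}

\subsection{The tails}

By a {\em word} we mean a sequence $\varepsilon=(\varepsilon_1,\varepsilon_2,\dots)$ in $\{-1,0,1\}$ with a finite number $|\varepsilon|$ of non-zero terms. The {\em length} of a non-zero word is the largest $J$ with $\varepsilon_J\neq0$, and the word is {\em positive} if $\varepsilon_J=1$.

Let $\tau_n=\prod_{k>n}P_k$, so that $\mu=\Pi_n\tau_n$. Expanding the product shows that, for a trigonometric polynomial $F$,
\begin{equation}\label{eq:expand}
\int F\dd\tau_n=\sum_\varepsilon\gamma_n(\varepsilon)\int F(x)\,\e^{\ii w_n(\varepsilon)x}\dd x,
\end{equation}
where
\[
w_n(\varepsilon)=\sum_{i\geq1}\varepsilon_i\lambda_{n+i},\qquad
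\gamma_n(\varepsilon)=\prod_{\varepsilon_i\neq0}\frac{a_{n+i}}{2}\,\e^{\ii\varepsilon_i\varphi_{n+i}}.
\]
Since $\lambda_1+\dots+\lambda_{k-1}<\lambda_k/2$, a word of length $J$ has $|w_n(\varepsilon)|>\lambda_{n+J}/2$. Hence the sum in (\ref{eq:expand}) is finite, and $|w_n(\varepsilon)|\geq\lambda_{n+1}$ for $\varepsilon\neq0$. It follows that
\begin{equation}\label{eq:gap}
\int F\dd\tau_n=\int F\dd x\qquad\mbox{if }\deg F<\lambda_{n+1}.
\end{equation}

We recall two classical consequences.

\begin{lem}\label{lem:tail}
\begin{itemize}
\item[(i)] If $1/\lambda_{n+1}\leq r\leq1$, then $\tau_n(B(x,r))\leq8r$ for all $x$.
\item[(ii)] A Riesz product has no atoms, and gives positive mass to every non-empty open arc.
\end{itemize}
\end{lem}

\pf {\em(i)} Let $M=\lfloor1/r\rfloor$. The Fej\'er kernel $M^{-1}|\sum_{0\leq j<M}\e^{\ii j(y-x)}|^2$ has mean one and degree less than $\lambda_{n+1}$, and it is at least $M/4$ for $y\in B(x,r)$. By (\ref{eq:gap}), $\tau_n(B(x,r))\leq4/M\leq8r$.

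{\em(ii)} By {\em(i)}, $\mu(\{x\})\leq8\cdot2^n/\lambda_{n+1}\to0$. The same applies to each $\tau_n$. Suppose that $\mu(I)=0$ for a non-empty open arc $I$. As $\Pi_n$ has finitely many zeros, $\tau_n(I)=0$ for all $n$. This is impossible, because $\tau_n$ tends weakly to $\dd x$ by (\ref{eq:gap}). \qed

\subsection{The mass of an arc}

The comparison of $\mu(B(x,r))$ with $r\,\Pi_n(x)$ goes back to Peyri\`ere \cite{Pe}. We prove it in a form that allows $a_k=1$ and unbounded ratios.

\begin{prop}\label{prop:arc}
Let $\mu$ be a Riesz product, and define $n=n(r)$ by $\lambda_n\leq1/r<\lambda_{n+1}$. For $\mu$-almost every $x$,
\[
\frac{\log\mu(B(x,r))}{\log r}=1-\frac{\log\Pi_n(x)}{\log(1/r)}+o(1)\qquad(r\to0).
\]
\end{prop}

\pf The measure $\mu$ is $P_k$ times a probability measure, so $\mu\{P_k\leq t\}\leq t$ for $t\geq0$. We take $t=0$ and $t=k^{-2}$ and apply the Borel--Cantelli lemma. For $\mu$-almost every $x$ there is then $A\geq1$ with $P_k(x)\geq(Ak)^{-2}$ for all $k$. The function $\sqrt{P_k}$ is $\lambda_k$-Lipschitz (see (\ref{eq:factor}) below), and therefore
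\begin{equation}\label{eq:lip}
\left|\sqrt{\frac{P_k(y)}{P_k(x)}}-1\right|\leq Ak\lambda_k|y-x|.
\end{equation}

For $y\in B(x,r)$ and $k\leq n$, the right-hand side is at most $An3^{k-n}$. By Lemma \ref{lem:tail},
\[
\mu(B(x,r))\leq8r\,\Pi_n(x)\prod_{i\geq0}(1+An3^{-i})^2=r\,\Pi_n(x)\,\e^{O(\log^2n)}.
\]

For the lower bound, divide $\T$ into $2^j$ equal arcs, and let $I_j(x)$ be the one containing $x$. For fixed $j$ and $n$, the inequality
\begin{equation}\label{eq:dyadic}
\mu(I_j(x))\geq j^{-3}\int_{I_j(x)}\Pi_n(y)\dd y
\end{equation}
fails on a set of $\mu$-measure at most $j^{-3}$, as one sees by summing over the arcs where it fails. Hence, for $\mu$-almost every $x$, it holds for all large $j$ and all $n\leq j$.

Choose $j$ with $r/2<2\pi2^{-j}\leq r$. Then $I_j(x)\subset B(x,r)$ and $n=n(r)\leq j$. The arc $I_j(x)$ contains an arc of length $r/(6An)$ with $x$ as an endpoint. For $y$ in this smaller arc, the right-hand sides of (\ref{eq:lip}) for $k\leq n$ add up to at most $1/4$, so that $\Pi_n(y)\geq\Pi_n(x)/2$. Now (\ref{eq:dyadic}) gives
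\[
\mu(B(x,r))\geq\frac{r\,\Pi_n(x)}{24\pi Anj^3}.
\]
Since $n\leq j=O(\log(1/r))$, the two bounds imply the result. \qed

\subsection{A single factor}

Put
\[
p_a(t)=1+a\cos t,\qquad g_a=p_a\log p_a,\qquad c(j)=\frac{1}{|j|^3-|j|}\quad(|j|\geq2),
\]
with $0\log0=0$. The function $g_a$ is even and continuous. Write $a=2\rho/(1+\rho^2)$ with $0\leq\rho\leq1$, and $b=\sqrt{1-a^2}=(1-\rho^2)/(1+\rho^2)$.

\begin{lem}\label{lem:g}
The Fourier coefficients of $g_a$ satisfy
\begin{eqnarray*}
\eta(a):=\widehat{g}_a(0)&=&1-b+\log\frac{1+b}{2},\\
\widehat{g}_a(j)&=&(-\rho)^{j}(1+jb)\,c(j),\qquad j\geq2.
\end{eqnarray*}
In particular, $0\leq\eta(a)\leq\eta(1)=1-\log2$, and $|\widehat{g}_a(j)|\leq c(j)$ for $|j|\geq2$.
\end{lem}

\pf We have
\begin{equation}\label{eq:factor}
p_a(t)=\frac{|1+\rho\e^{\ii t}|^2}{1+\rho^2},\qquad
\log p_a(t)=-\log(1+\rho^2)-\sum_{j\neq0}\frac{(-\rho)^{|j|}}{|j|}\,\e^{\ii jt},
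\end{equation}
the series converging in $L^2$. Multiplying by $p_a$, we get $\widehat g_a(0)=a\rho-\log(1+\rho^2)$ and, for $j\geq2$,
\[
\widehat g_a(j)=(-\rho)^j\left(\frac{1}{1+\rho^2}\left(\frac1{j-1}+\frac{\rho^2}{j+1}\right)-\frac1j\right)
=(-\rho)^j\left(\frac{j+b}{j^2-1}-\frac1j\right).
\]
These are the stated formulas. The first one is decreasing in $b\in[0,1]$. In the second one, if $\rho=\e^{-y}$, then $b=\tanh y\leq y$, and so $\rho^j(1+jb)\leq1$. \qed

Let $G_{a,N}(t)=\sum_{|j|\leq N}\widehat g_a(j)\e^{\ii jt}$. For all $a$ and $N\geq1$, the lemma gives
\begin{equation}\label{eq:trunc}
\|g_a-G_{a,N}\|_\infty\leq\sum_{|j|>N}c(j)=\frac1{N(N+1)}.
\end{equation}

\section{Riesz products of variable dimension}\label{sec:ex}

Fix an integer $q\geq3$. To a word $\varepsilon$ we attach the integers
\[
v(\varepsilon)=\sum_{i\geq1}\varepsilon_iq^i,\qquad
u(\varepsilon)=\sum_{i\geq1}\varepsilon_i\,\frac{q^i-1}{q-1}=\frac{v(\varepsilon)-\sum_i\varepsilon_i}{q-1}.
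\]
Both maps are injective, since the underlying sequences have ratios at least $3$. For a word of length $J$ we have
\begin{equation}\label{eq:v}
|v(\varepsilon)|>\frac{q-2}{q-1}\,q^J\geq J,\qquad\mbox{and hence}\qquad|u(\varepsilon)|\leq|v(\varepsilon)|.
\end{equation}
We define
\begin{equation}\label{eq:h}
h_{q,a}(x)=\sum_\varepsilon\left(\frac a2\right)^{|\varepsilon|}\widehat g_a(v(\varepsilon))\,\e^{\ii u(\varepsilon)x}.
\end{equation}
The series converges absolutely by Lemma \ref{lem:g}, and its sum is real, even and continuous.

\subsection{The case $\lambda_{k+1}=q\lambda_k+\ell$}

\begin{thm}\label{thm:ex}
Let $q\geq3$, $0<a\leq1$ and $\ell\in\{0,1\}$. Let $\lambda_1=1$, $\lambda_{k+1}=q\lambda_k+\ell$, and $\mu=\prod_{k\geq1}(1+a\cos\lambda_kx)$.
\begin{itemize}
\item[(i)] For $\mu$-almost every $x$,
\[
\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}=1-\frac{h_{q,a}(\ell x)}{\log q}.
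\]
\item[(ii)] If $\ell=1$, then
\[
\dim_*\mu=1-\frac{\max h_{q,a}}{\log q}\;<\;1-\frac{\min h_{q,a}}{\log q}=\dim^*\mu .
\]
In particular, $\mu$ is not unidimensional.
\end{itemize}
\end{thm}

For $\ell=0$, part {\em(i)} is Peyri\`ere's formula written as a series. We include it for use in Section \ref{sec:further}.

The theorem rests on an estimate for the mixed second moments of the functions $\log P_k$. With respect to Lebesgue measure, such moments are the multiple higher Mahler measures that Kurokawa, Lal\'{\i}n and Ochiai \cite[Section 2.2]{KLO} evaluate through the Fourier series of the logarithm. We use the same series, but integrate against $\mu$ and subtract a term that depends on $x$.

\begin{prop}\label{prop:cov}
In the situation of Theorem \ref{thm:ex}, let $X_k(x)=\log P_k(x)-h_{q,a}(\ell x)$. There is an absolute constant $C$ such that
\[
\left|\int X_kX_n\dd\mu\right|\leq C\,9^{-|n-k|}\qquad(k,n\geq1).
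\]
\end{prop}

\pf (of Theorem \ref{thm:ex}) {\em(i)} Let $S_n=X_1+\dots+X_n$ and $U_j=\sum_{j^2<k\leq(j+1)^2}|X_k|$. By Proposition \ref{prop:cov}, both $\int S_{j^2}^2\dd\mu$ and $\int U_j^2\dd\mu$ are $O(j^2)$. Thus $\sum_jj^{-4}(S_{j^2}^2+U_j^2)$ converges $\mu$-almost everywhere. Since $|S_n|\leq|S_{j^2}|+U_j$ for $j^2\leq n\leq(j+1)^2$, we obtain $S_n/n\to0$, that is,
\[
\frac{\log\Pi_n(x)}{n}\longrightarrow h_{q,a}(\ell x)\qquad\mu\mbox{-a.e.}
\]
As $\log\lambda_n=n\log q+O(1)$, the claim follows from Proposition \ref{prop:arc}.

{\em(ii)} The only word with $u(\varepsilon)=1$ is $(1,0,0,\dots)$. Hence
\[
\widehat h_{q,a}(1)=\frac a2\,\widehat g_a(q),
\]
which is non-zero by Lemma \ref{lem:g}. So $h_{q,a}$ is not constant. It is continuous, and $\mu$ has full support by Lemma \ref{lem:tail}. Its essential bounds with respect to $\mu$ are therefore its minimum and its maximum. \qed

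\pf (of Proposition \ref{prop:cov}) Write $h=h_{q,a}$. By Lemma \ref{lem:g}, $\|h\|_\infty\leq1$. Since $\mu$ is $P_k$ times a probability measure, and $y\log^2y\leq1$ on $[0,2]$, we have $\int X_k^2\dd\mu\leq4$. This settles the case $|n-k|\leq1$.

Assume now that $n\geq k+2$, and put $N=3^{n-k-2}$. Consider the probability measure
\[
\sigma=\Bigg(\prod_{i<n,\ i\neq k}P_i\Bigg)\tau_n .
\]
Then
\[
\int X_kX_n\dd\mu=\int Y_kY_n\dd\sigma,\qquad Y_i(x)=g_a(\lambda_ix)-h(\ell x)P_i(x).
\]
Let $h_N$ be the part of the series (\ref{eq:h}) with $|v(\varepsilon)|\leq N$. By (\ref{eq:v}) it has degree at most $N$. As $v$ is injective, $\|h-h_N\|_\infty\leq\sum_{|j|>N}c(j)$. Set
\[
\widetilde Y_i(x)=G_{a,N}(\lambda_ix)-h_N(\ell x)P_i(x).
\]
The functions $Y_i$ are uniformly bounded, and $|Y_i-\widetilde Y_i|\leq3N^{-2}$ by (\ref{eq:trunc}). It is thus enough to show that
\begin{equation}\label{eq:orth}
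\int\widetilde Y_k\widetilde Y_n\dd\sigma=\int R\,\widetilde Y_n\dd\tau_n=0,\qquad\mbox{where}\quad R=\widetilde Y_k\prod_{i<n,\ i\neq k}P_i .
\end{equation}
We have $\deg R<2N\lambda_k+\lambda_n/2$ and $N\lambda_k\leq\lambda_n/9$. Therefore
\begin{equation}\label{eq:deg}
\deg R+N+1<4N\lambda_k+\frac{\lambda_n}2<\lambda_n .
\end{equation}

The recurrence gives $w_n(\varepsilon)=v(\varepsilon)\lambda_n+\ell u(\varepsilon)$. By (\ref{eq:expand}),
\[
\int R(x)\,G_{a,N}(\lambda_nx)\dd\tau_n
=\sum_\varepsilon\sum_{|j|\leq N}\left(\frac a2\right)^{|\varepsilon|}\widehat g_a(j)\int R(x)\,\e^{\ii\left((j+v(\varepsilon))\lambda_n+\ell u(\varepsilon)\right)x}\dd x.
\]
Suppose that $d=|j+v(\varepsilon)|\geq1$. Then $|u(\varepsilon)|\leq|v(\varepsilon)|\leq N+d$, and the frequency in the last integral has modulus at least
\[
d(\lambda_n-1)-N\geq\lambda_n-1-N>\deg R.
\]
So only the terms with $j=-v(\varepsilon)$ remain, and they add up to $\int R(x)h_N(\ell x)\dd x$.

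On the other hand, $P_n\tau_n=\tau_{n-1}$, and (\ref{eq:gap}) and (\ref{eq:deg}) yield
\[
\int R(x)\,h_N(\ell x)P_n(x)\dd\tau_n=\int R(x)\,h_N(\ell x)\dd x.
\]
Subtracting, we get (\ref{eq:orth}). \qed

\subsection{The case $a=1$}

For $a=1$, formula (\ref{eq:h}) reads
\begin{equation}\label{eq:h1}
h_{q,1}(x)=1-\log2+\sum_{\varepsilon\ \mathrm{positive}}2^{1-|\varepsilon|}(-1)^{v(\varepsilon)}c(v(\varepsilon))\cos(u(\varepsilon)x).
\end{equation}
The word of length one contributes $(-1)^qc(q)\cos x$. The weights $2^{1-|\varepsilon|}$ of the positive words of length $J$ add up to $2^{J-1}$.

In this case the measure does not even have a unidimensional part.

\begin{thm}\label{thm:diffuse}
Let $q\geq6$, and let $\mu$ be the measure of Theorem \ref{thm:ex} with $a=\ell=1$. Then $h_{q,1}$ is strictly monotone on $[0,\pi]$, and $\mu\{\alpha_\mu=t\}=0$ for every $t$.
\end{thm}

\pf Regard (\ref{eq:h1}) as a function of $y=\cos x\in[-1,1]$. Then $\cos ux$ is a Chebyshev polynomial, with Lipschitz constant $u^2$. For strict monotonicity it suffices to check that
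\[
S:=\sum2^{1-|\varepsilon|}\,u(\varepsilon)^2\,c(v(\varepsilon))<c(q),
\]
where the sum is over the positive words of length $J\geq2$. For such a word, $v=v(\varepsilon)\geq\frac45\cdot6^J$ and $0<(q-1)u(\varepsilon)\leq v+J-2$. Hence $(v+J-2)^2\leq1.1\,(v^2-1)$, and by (\ref{eq:v}),
\[
u(\varepsilon)^2c(v)\leq\frac{1.1}{(q-1)^2v}\leq\frac{1.1}{(q-1)(q-2)q^J}.
\]
Summing over $J$,
\[
S\leq\frac{1.1}{(q-1)(q-2)}\sum_{J\geq2}\frac{2^{J-1}}{q^J}=\frac{2.2\,(q+1)}{(q-2)^2}\,c(q)<c(q).
\]
Consequently each level set of $h_{q,1}$ has at most two points. We conclude by Theorem \ref{thm:ex}, since $\mu$ has no atoms. \qed

\begin{exs}
For $q=3$, Theorem \ref{thm:ex} shows that
\[
(1+a\cos x)(1+a\cos4x)(1+a\cos13x)(1+a\cos40x)\cdots
\]
is not unidimensional for any $0<a\leq1$. For $q=10$ and $a=1$,
\[
h_{10,1}(x)=1-\log2+\frac{\cos x}{990}+\frac{\cos10x}{1457820}+\frac{\cos11x}{999900}+\frac{\cos12x}{2661780}+\cdots .
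\]
By Theorem \ref{thm:diffuse}, the extreme values are taken at $x=0$ and $x=\pi$. They give the dimensions quoted in the introduction.
\end{exs}

\section{A bound for arbitrary Riesz products}\label{sec:bound}

We return to general frequencies, amplitudes and phases. Define
\[
D=1-\limsup_{n\to\infty}\frac{\eta(a_1)+\dots+\eta(a_n)}{\log\lambda_n}.
\]
This is the dimension that one would obtain by treating the factors as independent, as happens for random phases \cite{F1}. The possible deviation from $D$ is governed by the constant
\[
\kappa_q=\sum_{\varepsilon\neq0}2^{-|\varepsilon|}c(v(\varepsilon)).
\]
The words of length $J$ have total weight $2^{J-1}$ in this sum. By (\ref{eq:v}),
\begin{equation}\label{eq:kappa}
\kappa_q=c(q)+O(q^{-6})=\frac1{q^3-q}+O(q^{-6}).
\end{equation}

\begin{thm}\label{thm:bound}
Let $q\geq3$, and let $\mu$ be a $q$-lacunary Riesz product. For $\mu$-almost every $x$,
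\begin{itemize}
\item[(i)]
\[
\limsup_{n\to\infty}\frac1n\left|\log\Pi_n(x)-\sum_{k\leq n}\eta(a_k)\right|\leq\kappa_q,
\]
\item[(ii)]
\[
|\alpha_\mu(x)-D|\leq\frac{\kappa_q}{\log q}.
\]
\end{itemize}
\end{thm}

\pf {\em(i)} Fix $0<\delta<1$. Choose an integer $N$ with $N(N+1)\geq1/\delta$, and then an integer $L$ with $3^L\geq6N+1$. Let $K$ be the set of positive integers in one residue class modulo $L$. For $n\in K$ and $s=\pm\delta/2$, we will estimate
\[
Z_n(s)=\int\prod_{k\in K,\ k\leq n}P_k^{\,s}\dd\mu .
\]
This is the analogue, for the measure $\mu$, of the zeta Mahler measure of \cite{A,KLO}.

Taylor's formula in $s$ gives $y^{1+s}\leq y+sy\log y+2s^2$ for $0\leq y\leq2$ and $|s|\leq1/2$. Together with (\ref{eq:trunc}), this shows that for $k\in K$,
\[
0\leq P_k(x)^{1+s}\leq H_k(x):=P_k(x)+s\,G_{a_k,N}(\lambda_kx+\varphi_k)+2\delta|s|.
\]
For $k\notin K$ put $H_k=P_k$. Then
\[
Z_n(s)\leq I_n:=\int H_1\cdots H_n\dd\tau_n .
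\]
We set $I_n=1$ for $n\leq0$.

Fix $n\in K$, and let $R=H_1\cdots H_{n-1}$. This is a non-negative trigonometric polynomial with
\[
\deg R\leq\sum_{k<n}\lambda_k+N\sum_{k\in K,\ k<n}\lambda_k<\left(\frac12+\frac N{3^L-1}\right)\lambda_n\leq\frac23\lambda_n .
\]
Since $H_k=P_k$ for $n-L<k<n$, we have $\int R\dd\tau_{n-1}=I_{n-L}$. By (\ref{eq:gap}),
\begin{equation}\label{eq:R}
I_{n-L}=\int RP_n\dd\tau_n=\widehat R(0)=\int R\dd\tau_n .
\end{equation}
To treat the remaining term of $H_n$, we use the following two facts.

\begin{lem}\label{lem:two}
\begin{itemize}
\item[(a)] Let $R\geq0$ be a trigonometric polynomial, and let $\lambda$ be a positive integer with $\deg R<2\lambda/3$. Then $\sum_{j\in\Z}|\widehat R(j\lambda+w)|\leq\widehat R(0)$ for every integer $w$.
\item[(b)] For $q$-lacunary frequencies, $|w_n(\varepsilon)|\geq|v(\varepsilon)|\,\lambda_n$ for every word $\varepsilon$.
\end{itemize}
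\end{lem}

\pf (of Lemma) {\em(a)} The sum has at most two non-zero terms, each bounded by $\widehat R(0)$. Suppose that there are two, at frequencies $\xi$ and $\xi'$. Then $|\xi|+|\xi'|\geq\lambda$, and so $|\xi|\geq\lambda-\deg R>\frac12\deg R$. The average of the translates of $R$ by the multiples of $2\pi/\xi$ is then $\widehat R(0)+2\,\mathrm{Re}(\widehat R(\xi)\e^{\ii\xi x})$. It is non-negative, which gives Fej\'er's inequality $|\widehat R(\xi)|\leq\widehat R(0)/2$. The same holds for $\xi'$.

{\em(b)} We may assume that $\varepsilon$ is positive, of length $J$. Put $\varepsilon_0=0$ and
\[
W_i=\sum_{m\geq i}\varepsilon_m\frac{\lambda_{n+m}}{\lambda_{n+i}},\qquad V_i=\sum_{m\geq i}\varepsilon_mq^{m-i}\qquad(0\leq i\leq J).
\]
Then $W_J=V_J=1$. If $W_{i+1}\geq V_{i+1}\geq1$, then
\[
W_i=\varepsilon_i+\frac{\lambda_{n+i+1}}{\lambda_{n+i}}W_{i+1}\geq\varepsilon_i+qV_{i+1}=V_i\geq1.
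\]
The case $i=0$ is the claim. \qed

Now (\ref{eq:expand}) gives
\[
\int R(x)\,G_{a_n,N}(\lambda_nx+\varphi_n)\dd\tau_n
=\sum_\varepsilon\gamma_n(\varepsilon)\sum_{|j|\leq N}\widehat g_{a_n}(j)\,\e^{\ii j\varphi_n}\,\widehat R(-j\lambda_n-w_n(\varepsilon)).
\]
For $\varepsilon=0$, only $j=0$ contributes, and it gives $\eta(a_n)\widehat R(0)$.

Let $\varepsilon\neq0$. A non-zero term requires $|j+w_n(\varepsilon)/\lambda_n|<2/3$. By Lemma \ref{lem:two} {\em(b)}, and because $j$ and $v(\varepsilon)$ are integers, this forces $|j|\geq|v(\varepsilon)|\geq3$. Then $|\widehat g_{a_n}(j)|\leq c(v(\varepsilon))$ by Lemma \ref{lem:g}. By Lemma \ref{lem:two} {\em(a)}, the contribution of $\varepsilon$ has modulus at most $2^{-|\varepsilon|}c(v(\varepsilon))\widehat R(0)$.

Adding these bounds and using (\ref{eq:R}), we arrive at
\[
I_n\leq\bigl(1+s\,\eta(a_n)+|s|(\kappa_q+2\delta)\bigr)\,I_{n-L}.
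\]
Let $\nu$ be the number of $k\in K$ with $k\leq n$. By iteration,
\[
Z_n(s)\leq\exp\Bigg(s\sum_{k\in K,\ k\leq n}\eta(a_k)+|s|(\kappa_q+2\delta)\nu\Bigg).
\]
Markov's inequality, applied with both signs of $s$, gives
\[
\mu\Bigg\{\Bigg|\sum_{k\in K,\ k\leq n}(\log P_k-\eta(a_k))\Bigg|>(\kappa_q+3\delta)\nu\Bigg\}\leq2\e^{-\delta^2\nu/2}.
\]
These bounds are summable over $n\in K$, so $\mu$-almost every $x$ lies in only finitely many of these sets. Adding over the $L$ residue classes, we see that the upper limit in {\em(i)} is at most $\kappa_q+3\delta$. It remains to let $\delta$ tend to zero along a sequence.

{\em(ii)} For $n=n(r)$ we have $\log(1/r)\geq\log\lambda_n\geq(n-1)\log q$. By {\em(i)} and Proposition \ref{prop:arc},
\[
\limsup_{r\to0}\left|\frac{\log\mu(B(x,r))}{\log r}-\left(1-\frac{\eta(a_1)+\dots+\eta(a_n)}{\log(1/r)}\right)\right|\leq\frac{\kappa_q}{\log q}.
\]
Since $\eta\geq0$, the expression in parentheses is smallest, for given $n$, at $r=1/\lambda_n$. Its lower limit is therefore $D$. \qed

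\section{Extremal Riesz products}\label{sec:further}

\subsection{The least dimension}

\begin{thm}\label{thm:least}
Every $q$-lacunary Riesz product satisfies
\[
\dim_*\mu\geq1-\frac{1-\log2+\kappa_q}{\log q}.
\]
If $q$ is even, equality holds for $\mu=\prod_{k\geq0}(1+\cos q^kx)$.
\end{thm}

\pf By Lemma \ref{lem:g}, $D\geq1-(1-\log2)/\log q$, and the inequality follows from Theorem \ref{thm:bound}. If $q$ is even, then so is every $v(\varepsilon)$, and (\ref{eq:h1}) gives $h_{q,1}(0)=1-\log2+\kappa_q$. Now apply Theorem \ref{thm:ex} with $a=1$ and $\ell=0$. \qed

In particular, the constant $\kappa_q$ in Theorem \ref{thm:bound} is best possible for every even $q$.

\begin{exs}
We have $\kappa_3<0.0462$ and $\kappa_4=0.01728\dots$. Thus every Riesz product has $\dim_*\mu>0.678$, whereas the energy method gives $0.630\dots$. Among the $4$-lacunary products, the least dimension is $0.766\dots$, and it is attained by Riesz's own example $\prod_{k\geq0}(1+\cos4^kx)$.
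\end{exs}

\begin{rem}
For odd $q$ we have not determined the exact minimum. In that case (\ref{eq:h1}) gives $h_{q,1}(\pi)\geq1-\log2+2c(q)-\kappa_q$. By Theorem \ref{thm:ex} and (\ref{eq:kappa}), the bound of Theorem \ref{thm:least} is then sharp up to $O(q^{-6}/\log q)$.
\end{rem}

\subsection{The gap $\dim^*\mu-\dim_*\mu$}

Let $\Delta(q)$ be the supremum of $\dim^*\mu-\dim_*\mu$ over all $q$-lacunary Riesz products.

\begin{thm}
We have $\Delta(q)>0$ for every $q\geq3$, and
\[
\Delta(q)\log q=\frac{2}{q^3-q}+O(q^{-6}).
\]
\end{thm}

\pf Positivity is Theorem \ref{thm:ex} {\em(ii)}. Theorem \ref{thm:bound} gives $\Delta(q)\log q\leq2\kappa_q$. In the other direction, take $a=\ell=1$ in Theorem \ref{thm:ex}. In (\ref{eq:h1}), the words of length at least two contribute at most $\kappa_q-c(q)$ in modulus. Hence
\[
\Delta(q)\log q\geq|h_{q,1}(0)-h_{q,1}(\pi)|\geq2c(q)-2(\kappa_q-c(q)).
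\]
By (\ref{eq:kappa}), the two bounds agree up to $O(q^{-6})$. \qed

\end{document}
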